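# Singular stiffness matrices and divergence of the Petrov–Galerkin immersed finite element method in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Petrov–Galerkin immersed finite element method of Hou and Liu combines immersed trial functions with standard linear test functions and uses no penalty. For scalar elliptic interface problems in the plane, its stability has been proved only under an upper bound on the coefficient contrast. We show that such a bound cannot be dropped under the usual mesh hypotheses of immersed finite element theory. For a straight interface and any fixed, sufficiently large contrast, we construct arbitrarily fine quasi-uniform meshes with acute interface elements on which the stiffness matrix is singular. On nearby meshes, the discrete solutions for a smooth load diverge. At most two elements of each mesh are obtuse, by an arbitrarily small amount. The analysis extends to uniform Cartesian meshes, where the inf-sup condition fails for a fixed interface with an arbitrarily small Lipschitz constant.

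## 1 Introduction

We study the stability of an unfitted finite element method for the interface problem

$$-\nabla\cdot(\beta\nabla u)=f\quad\text{in }\Omega\setminus\Gamma,\tag{1.1}$$

$$[u]_\Gamma=0,\qquad[\beta\nabla u\cdot\mathbf n]_\Gamma=0\quad\text{on }\Gamma,\tag{1.2}$$

$$u=0\quad\text{on }\partial\Omega.\tag{1.3}$$

Here $\Omega=(-1,1)^2$, and the curve $\Gamma$ separates $\Omega$ into $\Omega^+$ and $\Omega^-$. We normalize the coefficient so that $\beta=1$ in $\Omega^+$ and $\beta=\rho\ge1$ in $\Omega^-$, and call $\rho$ the contrast.

Immersed finite element (IFE) methods build the conditions (1.2) into the shape functions on elements cut by $\Gamma$. The linear IFE space of Li, Lin and Wu [12] has one unknown per vertex, but its functions may jump across cut edges. Partially penalized methods [10, 13] compensate for the jumps with additional edge terms. Ji, Wang, Chen and Li [10] proved optimal convergence of such a method on quasi-uniform meshes whose interface elements have no obtuse angle.

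Hou and Liu [5] took a different route: they tested the equation with continuous piecewise linear functions, so that no edge terms arise. Related Petrov–Galerkin formulations for rough coefficients appear in [1, 9]. The Petrov–Galerkin IFE (PG-IFE) method has been developed for Lipschitz and sharp-edged interfaces, matrix coefficients and triple junctions [5–8], and optimal rates are reported in numerical experiments [3, 6]. Its linear system has been described as positive definite [8].

The theory is much less complete. Stability in one dimension was proved in [11]. In two dimensions, the lack of a convergence proof is pointed out in [3] and [10]. The strongest result known to us is due to Guo, Lin and Zou [4], who worked on Cartesian meshes and obtained the inf-sup condition when the contrast is below a critical value. It has remained unclear whether a restriction on the contrast is needed at all.

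This paper gives two negative results. In both, the contrast stays fixed while the mesh is refined.

First, the method need not converge under the mesh hypotheses of [10], even when $\Gamma$ is a straight line (Theorem 4.7). The stiffness matrix can be singular on arbitrarily fine meshes, and the discrete solutions for a fixed smooth load can tend to infinity. All interface elements of these meshes are acute, and all angles lie between $25^\circ$ and $90^\circ+\varepsilon$.

Second, the method can fail on uniform Cartesian meshes (Theorem 5.2). Singular matrices occur for smooth interfaces arbitrarily close to a straight line. There is also a single interface, with arbitrarily small Lipschitz constant, for which the inf-sup constants are not bounded away from zero. Thus the method is not unconditionally stable in the setting for which it was designed.

Both results come from one observation. At high contrast, the tangential part of the bilinear form dominates on an interface element. The trial and test functions on which this part vanishes have different nodal values, and the difference is large when an edge is almost tangent to $\Gamma$. We use such edges to concentrate a test function on one or two vertices. The determinant of the stiffness matrix is then governed by an explicit scalar, which changes sign. Singular discretizations of a different origin have been constructed for wave scattering in [2].

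We do not settle the case in which the contrast is fixed, the interface is a fixed $C^2$ curve, and the meshes have no obtuse angle anywhere. Our results show that stability in that case, if true, does not survive arbitrarily small excesses over a right angle, or the passage to Lipschitz interfaces.

Section 2 recalls the IFE space and Section 3 the method. Section 4 contains the analysis for a straight interface, and Section 5 adapts it to Cartesian meshes. Section 6 gives conclusions. The calculations on individual elements are collected in two appendices.

## 2 Notation and the IFE space

Let $\mathcal T_h$ be a conforming triangulation of $\Omega$. We identify a vector of nodal values with its continuous piecewise linear interpolant. The nodal interpolation operator is $I_h$.

A vertex is *positive*, *negative* or *neutral* according as it lies on the side of $\Omega^+$, on the side of $\Omega^-$, or on $\Gamma$. An edge is *cut* if it joins a positive vertex to a negative one. On each cut edge we fix a point of $\Gamma$. This point is unique in all our examples except Theorem 5.2(ii), where its choice does not matter.

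An *interface element* is an element with a cut edge, and $\mathcal T_h^\Gamma$ is the set of these elements. Such an element has either two cut edges, or one cut edge and a neutral vertex. The segment joining the two resulting points of $\Gamma$ is its *chord*. A non-interface element belongs to $\mathcal T_h^+$ if it has a positive vertex, and to $\mathcal T_h^-$ otherwise.

**Assumption A.** No interface element has an angle larger than $\pi/2$.

**Linear IFE shape functions.** On $T\in\mathcal T_h^\Gamma$, choose orthonormal coordinates $(t,d)$ such that the chord lies on $d=0$ and $d>0$ at the positive vertices. Set

$$T^\pm=T\cap\{\pm d>0\},\qquad d_\pm=\max(\pm d,0),\qquad W_\rho=d_+-\rho^{-1}d_- .$$

The piecewise linear functions that satisfy (1.2) across the chord are exactly

$$u=c+a\,t+q\,W_\rho,\qquad c,a,q\in\mathbb R.\tag{2.1}$$

Thus $a$ is the tangential derivative and $q$ is the normal flux. The next lemma is the unisolvence result of [10], including the bound on $\theta_T$ proved there. We give a short proof to fix the formulas.

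**Lemma 2.1.** *Under Assumption A, the number $\theta_T=\partial_d(I_hd_+)$ lies in $[0,1]$. For any nodal values $U$, exactly one function (2.1) takes these values. Its coefficients are*

$$q_T^\rho(U)=\frac{\partial_dU}{\theta_T+(1-\theta_T)/\rho},\qquad a_T^\rho(U)=\partial_tU-q_T^\rho(U)\,\partial_t(I_hW_\rho).\tag{2.2}$$

*Proof.* For linear functions $U$ and $v$ we have the cotangent formula

$$\int_T\nabla U\cdot\nabla v=\frac12\sum_{e\subset\partial T}\cot\alpha_e\,\Delta_eU\,\Delta_ev,\tag{2.3}$$

where $\alpha_e$ is the angle opposite $e$ and $\Delta_e$ is the difference along $e$. All the cotangents are nonnegative, and $0\le\Delta_ed_+\,\Delta_ed\le(\Delta_ed)^2$. Hence $0\le\theta_T\le1$.

Since $W_\rho=\rho^{-1}d+(1-\rho^{-1})d_+$, we have $\partial_d(I_hW_\rho)=\theta_T+(1-\theta_T)/\rho>0$. Interpolating (2.1) and differentiating gives (2.2). ∎

The IFE function with nodal values $U$ is given by (2.1) on interface elements and is linear on the other elements.

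## 3 The Petrov–Galerkin IFE method

Let $V_h$ be the space of nodal functions that vanish on $\partial\Omega$. Let $\beta_h$ equal $1$ on $\mathcal T_h^+$ and on the parts $T^+$, and $\rho$ elsewhere.

**The PG-IFE method.** Find an IFE function $u_h$ with nodal values $U\in V_h$ such that

$$A(U,v):=\sum_{T\in\mathcal T_h}\int_T\beta_h\nabla u_h\cdot\nabla v=\int_\Omega fv\qquad\forall v\in V_h.\tag{3.1}$$

Write $E^\pm(U,v)=\sum_{T\in\mathcal T_h^\pm}\int_T\nabla U\cdot\nabla v$. On both parts of an interface element we have $\partial_tu_h=a$ and $\beta_h\partial_du_h=q$. Therefore

$$A(U,v)=\rho E^-(U,v)+E^+(U,v)+\sum_{T\in\mathcal T_h^\Gamma}\Big[\big(\rho|T^-|+|T^+|\big)a_T^\rho(U)\,\partial_tv+|T|\,q_T^\rho(U)\,\partial_dv\Big].\tag{3.2}$$

The inf-sup constant of the method is

$$\gamma_h=\inf_{0\ne U\in V_h}\ \sup_{0\ne v\in V_h}\frac{A(U,v)}{\|\nabla U\|_{L^2}\|\nabla v\|_{L^2}}.$$

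**Remark 3.1.** The form $A$ is unchanged by similarity transformations of the plane, and it vanishes if either argument is constant. For fixed $\rho$ and shape-regular meshes, (2.2) shows that $\|\nabla U\|_{L^2}$ is equivalent to the broken $H^1$ seminorm of $u_h$. Either quantity may therefore be used to define $\gamma_h$.

## 4 The instability analysis

In this section $\Gamma=\{x_2=0\}$ and $\Omega^-$ lies below $\Gamma$. We scale by $N=1/h$ and work on $(-N,N)^2$, where $N\in\{10,14,18,\dots\}$. We also allow $N=\infty$, which means the whole plane.

The meshes depend on a small parameter $\tau>0$ and on a parameter $s$ in a compact interval $I$. The constants $C$ and $c$, and those implied by $O(\cdot)$, are independent of $\tau$, $s$, $\rho$ and $N$. The constant $C_\tau$ may also depend on $\tau$.

### 4.1 The meshes and the function spaces

We start from the following triangulation of the plane.

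- Below the axis, take the unit squares with integer corners and cut each by a diagonal. In the row $-1<x_2<0$, the diagonals start at the points $(2i,0)$.
- In the strip $0<x_2<2$, take the triangles $[(2i,0),(2i\pm1,0),(2i,2)]$ and $[(2i+1,0),(2i,2),(2i+2,2)]$.
- Above $x_2=2$, take the rectangles $(2i,2i+2)\times(4k+2,4k+6)$, $k\ge0$, and cut each by a diagonal. In $(-2,0)\times(2,6)$ and $(0,2)\times(2,6)$, use the diagonals through $J=(0,6)$.

Next we move the vertices $(0,2)$, $(0,0)$, $(\pm1,0)$ and $(\pm2,0)$ vertically to

$$R=(0,s),\qquad P=(0,-\tau^2),\qquad Z_\pm=(\pm1,\tau^2),\qquad P_\pm=(\pm2,-\tau).$$

Here $s\in I=[1-\eta,1+\eta]$, with a small fixed $\eta>0$. We also name the vertices $L_\pm=(\pm2,2)$, $S_\pm=(\pm1,-1)$ and $O_\pm=(\pm3,0)$.

There are ten interface elements, on which we take $(t,d)=(x_1,x_2)$. They are of three kinds.

| Kind | Elements | Positive vertices |
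|---|---|---|
| links | $[P,Z_\pm,R]$, $[P_\pm,Z_\pm,L_\pm]$ | two |
| slivers | $[O_\pm,P_\pm,L_\pm]$ | one |
| lower elements | $[P_\pm,S_\pm,Z_\pm]$, $[P,S_\pm,Z_\pm]$ | one |

At $\tau=0$, each of them is a right triangle with a vertical leg. For $\tau>0$ that leg stays vertical and the other leg tilts towards it, so all ten are acute.

Let $\mathcal Q=\{L_-,Z_-,R,Z_+,L_+\}$ be the set of their positive vertices. Put $\mathcal R=\{R\}$, and let $\mathbf 1_{\mathcal R}$ be the nodal function equal to $1$ on $\mathcal R$ and $0$ elsewhere. The following properties can be read from the coordinates.

**(P1)** The four links join the five vertices of $\mathcal Q$ in a path.

**(P2)** On links and slivers, $d_-\le C\tau$ and $|T^-|\le C\tau$. The function $\mathbf 1_{\mathcal R}$ vanishes on the lower elements.

**(P3)** On slivers and lower elements, the two nonpositive vertices $A_1,A_2$ satisfy $|t(A_1)-t(A_2)|\ge1/2$.

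Let $X$ be the space of nodal functions with finite Dirichlet integral that vanish at $P$ and, if $N<\infty$, are constant on the boundary. Its norm is $\|U\|=\|\nabla U\|_{L^2}$. The norms belonging to different $s$ and $\tau$ are uniformly equivalent. For $N<\infty$, the map $U\mapsto U-U(P)$ is an isomorphism from $V_h$ onto $X$ that preserves $A$. It therefore suffices to study $A$ on $X\times X$.

Let $\mathcal N^-$ be the set of negative and neutral vertices. Define $X^-$ in the same way as $X$, but for functions on $\mathcal N^-$, with the norm $|z|_-=E^-(z,z)^{1/2}$. We extend $z\in X^-$ to a function $\bar z$ by setting $\bar z=0$ on $\mathcal Q$ and $\bar z(x_1,x_2)=z(x_1,-x_2)$ at the remaining positive vertices.

Each edge difference of $\bar z$ is a sum of boundedly many nearby edge differences of $z$ on $\mathcal T_h^-$. For edges that meet $\mathcal Q$, this uses $z(P)=0$. Hence $\|\bar z\|\le C|z|_-$, and

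$$X=\{\bar z:z\in X^-\}\oplus\mathbb R^{\mathcal Q}\oplus X^+,\tag{4.1}$$

with uniformly bounded projections. Here $\mathbb R^{\mathcal Q}$ consists of the nodal functions supported on $\mathcal Q$, and $X^+$ of those in $X$ that vanish on $\mathcal N^-\cup\mathcal Q$. If one of its arguments is in $X^+$, the form $A$ coincides with $E^+$. Moreover $E^+(Y,Y)=\|Y\|^2$ for $Y\in X^+$.

### 4.2 The high-contrast limit of the bilinear form

On a link, (P2) gives $\theta_T=1+O(\tau)$. On the other interface elements, $I_hd_+=d(Q)\lambda_Q$, where $\lambda_Q$ is the barycentric coordinate of the positive vertex $Q$. Since $|\partial_d\lambda_Q|=|t(A_1)-t(A_2)|/(2|T|)$, property (P3) shows that $\theta_T\ne0$. Thus $\theta_T\ge1/C_\tau$ on all interface elements.

By (2.2), $a_T^\rho$ converges to a functional $a_T^\infty$ as $\rho\to\infty$, with an error of at most $C_\tau/\rho$. The limit is the coefficient of $t$ when $W_\rho$ is replaced by $d_+$ in (2.1). On slivers and lower elements,

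$$a_T^\infty(U)=\frac{U(A_2)-U(A_1)}{t(A_2)-t(A_1)}.\tag{4.2}$$

On a link with negative vertex $K$ and positive vertices $Q_1,Q_2$,

$$a_T^\infty(U)=0\iff\frac{U(Q_1)-U(K)}{d(Q_1)}=\frac{U(Q_2)-U(K)}{d(Q_2)},\tag{4.3}$$

$$\partial_tv=0\iff\frac{v(Q_1)-v(K)}{d(Q_1)-d(K)}=\frac{v(Q_2)-v(K)}{d(Q_2)-d(K)}.\tag{4.4}$$

The difference between the denominators in (4.3) and (4.4) is the source of the instability. In all cases $|a_T^\infty(U)|\le C\max_T|U|$, by (4.2) or by (2.2) with $\theta_T=1+O(\tau)$.

Define

$$B(U,v)=E^-(U,v)+\sum_{T\in\mathcal T_h^\Gamma}|T^-|\,a_T^\infty(U)\,\partial_tv.$$

It follows from (3.2) that

$$|A(U,v)-\rho B(U,v)|\le C_\tau\|U\|\,\|v\|.\tag{4.5}$$

Let $B^-$ be the form obtained from $B$ by omitting the links. By (4.2), $B^-(U,v)$ depends on $U$ only through its restriction to $\mathcal N^-$.

We now introduce the *auxiliary functions*. By (P1), the relations (4.3) determine all values on $\mathcal Q$ from the values on $\mathcal N^-$ and at $R$. The same is true of the relations (4.4).

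- For $z\in X^-$ and $b\in\mathbb R$, let $V(z,b)\in X$ equal $\bar z$ outside $\mathcal Q$, equal $b$ at $R$, and satisfy $\partial_tV=0$ on every link.
- Let $U^*\in X$ vanish on $\mathcal N^-$, equal $1$ at $R$, satisfy $a_T^\infty(U^*)=0$ on every link, and satisfy $E^+(U^*,Y)=0$ for all $Y\in X^+$.

Then $B(U^*,\cdot)=0$. On each interface element there is a number $q_T^*$ such that $U^*=q_T^*d_+$ at the three vertices.

Finally, let $U^0\in X$ vanish on $\mathcal N^-$, take on $\mathcal Q$ the limits of the values of $U^*$ as $\tau\to0$, and be $E^+$-orthogonal to $X^+$ on the mesh with $\tau=0$. On that mesh we define

$$D(s)=\int\nabla U^0\cdot\nabla\mathbf 1_{\mathcal R}.\tag{4.6}$$

**Lemma 4.1.** *For sufficiently small $\tau$, the following hold for all $z\in X^-$ and all interface elements:*

$$B^-(z,V(z,0))\ge\tfrac14|z|_-^2,\tag{4.7}$$

$$\|V(z,0)\|\le C\tau^{-1}|z|_-,\qquad\|V(0,1)-\mathbf 1_{\mathcal R}\|\le C\tau,\qquad|B^-(z,V(0,1))|\le C\tau^2|z|_-,\tag{4.8}$$

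$$|q_T^*|\le C,\qquad\|U^*-U^0\|\le C\tau.\tag{4.9}$$

*Proof.* See Appendix A.1. ∎

**Lemma 4.2.** *If $\eta$ is sufficiently small, then $D$ has opposite signs at the two endpoints of $I$, and $|D|\ge c>0$ there.*

*Proof.* See Appendix A.2. ∎

### 4.3 Reduction to a scalar equation

We first construct a test function that annihilates $B$ and is concentrated on $\mathcal R$.

**Lemma 4.3.** *There is a function $v^*\in X$ with $v^*(R)=1$, $B(\cdot,v^*)=0$ and $\|v^*-\mathbf 1_{\mathcal R}\|\le C\tau$.*

*Proof.* The form $(w,z)\mapsto B^-(w,V(z,0))$ is bounded on $X^-\times X^-$, and it is coercive by (4.7). The Lax–Milgram lemma gives $z^*\in X^-$ with

$$B^-(w,V(z^*,0))=-B^-(w,V(0,1))\qquad\forall w\in X^-.$$

By (4.7) and (4.8), $|z^*|_-\le C\tau^2$. Put $v^*=V(z^*,1)$. Since $\partial_tv^*=0$ on the links, $B(\cdot,v^*)=B^-(\cdot,v^*)=0$. The first two estimates in (4.8) give the bound on $v^*-\mathbf 1_{\mathcal R}$. ∎

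**Lemma 4.4.** *We have $|A(U^*,v^*)-D(s)|\le C\tau+C_\tau/\rho$.*

*Proof.* At the vertices of an interface element, $U^*=q_T^*(W_\rho+\rho^{-1}d_-)$. Therefore

$$a_T^\rho(U^*)=\rho^{-1}q_T^*\,a_T^\rho(d_-),\qquad q_T^\rho(U^*)=q_T^*\big(1+\rho^{-1}q_T^\rho(d_-)\big).$$

We insert this in (3.2) and use $E^-(U^*,\cdot)=0$. The result is $|A(U^*,v)-\Lambda(v)|\le C_\tau\rho^{-1}\|v\|$, where

$$\Lambda(v)=E^+(U^*,v)+\sum_{T\in\mathcal T_h^\Gamma}q_T^*\Big[|T^-|\,a_T^\infty(d_-)\,\partial_tv+|T|\,\partial_dv\Big].$$

By (4.9), $|\Lambda(v)|\le C\|v\|$. Lemma 4.3 then gives $\Lambda(v^*)=\Lambda(\mathbf 1_{\mathcal R})+O(\tau)$.

By (P2), only links and slivers contribute to the sum in $\Lambda(\mathbf 1_{\mathcal R})$. On these elements, $|T^-|=O(\tau)$ and $\nabla U^*=q_T^*\nabla d+O(\tau)$. Hence

$$\Lambda(\mathbf 1_{\mathcal R})=\int\nabla U^*\cdot\nabla\mathbf 1_{\mathcal R}+O(\tau)=D(s)+O(\tau),$$

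where the last step uses (4.9). ∎

Let $X'=\{v\in X:v(R)=0\}$, and let $\phi_R$ be the hat function at $R$.

**Lemma 4.5.** *Fix a sufficiently small $\tau$. If $\rho\ge C_\tau$, then $A$ is boundedly invertible on $X'\times X'$. Let $U_s\in X$ be the unique function with $U_s(R)=1$ and $A(U_s,v)=0$ for all $v\in X'$. Then $F(s)=A(U_s,\phi_R)$ is continuous on $I$, and*

$$|F(s)-D(s)|\le C\tau+C_\tau/\rho.\tag{4.10}$$

*Proof.* By (4.1), $X'=X^1\oplus X^+$, where $X^1=\{\bar z:z\in X^-\}\oplus\mathbb R^{\mathcal Q\setminus\{R\}}$.

We first show that $B$ is invertible on $X^1\times X^1$. By (P1), for each link $T$ there is a function $\psi_T\in\mathbb R^{\mathcal Q\setminus\{R\}}$ with $\partial_t\psi_T=1$ on $T$ and $\partial_t\psi_T=0$ on the other links. These functions and the functions $V(z,0)$ span $X^1$.

Consider an equation $B(Y,\cdot)=g$ with $Y\in X^1$. Testing with $V(z,0)$ removes the links and, by (4.7), determines $Y$ on $\mathcal N^-$. Testing with $\psi_T$ then determines $a_T^\infty(Y)$ on each link. By (P1), these numbers determine $Y$ on $\mathcal Q$. So $B$ is invertible, and its inverse is bounded by $C_\tau$.

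In the splitting $X^1\oplus X^+$, the form $A$ has the block structure

$$\begin{pmatrix}\rho B+K_{11}&K_{12}\\K_{21}&E^+\end{pmatrix},\qquad\|K_{ij}\|\le C_\tau,$$

by (4.5). The last block is coercive. Eliminating it leaves $\rho B$ plus an operator of norm at most $C_\tau$, which is invertible for $\rho\ge C_\tau$.

Write $U_s=U^*+Y$ with $Y\in X'$. The functional $A(U^*,\cdot)$ vanishes on $X^+$. It is bounded by $C_\tau$, because $B(U^*,\cdot)=0$. The same elimination therefore gives $\|Y\|\le C_\tau/\rho$.

Since $v^*-\phi_R\in X'$, we have $F(s)=A(U^*,v^*)+A(Y,v^*)$. By (4.5) and $B(Y,v^*)=0$, the last term is at most $C_\tau/\rho$ in absolute value. Lemma 4.4 now yields (4.10). Finally, $A$ depends continuously on $s$ in operator norm, so $F$ is continuous. ∎

**Proposition 4.6.** *There is $\tau_0>0$ with the following property. For each $\tau\in(0,\tau_0]$ there is $\rho_0$ such that, for all $\rho\ge\rho_0$ and all admissible $N\le\infty$, some $s\in I$ admits a nonzero $U\in X$ with*

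$$A(U,v)=0\qquad\forall v\in X.$$

*If $N<\infty$, the determinant of the stiffness matrix has opposite signs at the endpoints of $I$.*

*Proof.* Choose $\tau_0$, and then $\rho_0$, so that the right side of (4.10) is smaller than the constant $c$ in Lemma 4.2. Then $F$ changes sign on $I$. At a zero of $F$, take $U=U_s$.

For $N<\infty$, the number $F(s)$ is the Schur complement of the block belonging to $X'$. The determinant of that block is continuous and nonzero on $I$, so it has a constant sign. ∎

### 4.4 Singularity and divergence of the PG-IFE method

We return to $\Omega=(-1,1)^2$ and prove the main result of this section.

**Theorem 4.7.** *Let $\Gamma=\{x_2=0\}$ and $\varepsilon>0$. Call a triangulation of $\Omega$ admissible for $h$ if:*

- *its edge lengths lie between $h/2$ and $6h$, and all its angles exceed $25^\circ$;*
- *no vertex lies on $\Gamma$, and every interface element is acute;*
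- *at most two elements are obtuse, and all angles are smaller than $\pi/2+\varepsilon$.*

*There is $\rho_0$ such that the following hold for every fixed $\rho\ge\rho_0$, with $h=1/N$ and $N\in\{10,14,18,\dots\}$.*

*(i) For each $h$, there is an admissible triangulation on which the stiffness matrix of (3.1) is singular.*

*(ii) There are a load $f(x)=e^{\lambda\cdot x}$, $\lambda\in\mathbb R^2$, and admissible triangulations $\mathcal T_h$ on which (3.1) is uniquely solvable and $\|u_h\|_{L^2(\Omega)}\to\infty$ as $h\to0$.*

*Proof.* At $\tau=0$ and $s=1$, all elements are nonobtuse and the smallest angle is $\arctan(1/2)>26^\circ$. The elements $[Z_\pm,R,L_\pm]$ are acute there. As $s$ varies near $1$, only the two elements $[R,L_\pm,J]$ can become obtuse.

The displacements involving $\tau$ are vertical. They leave right angles between a vertical and a horizontal edge unchanged, or make them acute. Thus, for small $\eta$ and $\tau$, the meshes of Section 4.1 satisfy all the requirements, except that some vertices lie on $\Gamma$. Fix such $\eta$ and $\tau$, and take $\rho_0$ from Proposition 4.6.

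To remove the neutral vertices, lower those of the form $(2i,0)$ by $\delta>0$ and raise those of the form $(2i+1,0)$ by $\delta$. Every interface element of the new mesh is acute, for the reason given in Section 4.1, and no obtuse angle is created.

For a straight interface, the bracket in (3.2) gives the local form on every element, whether it is cut or not. By (2.2), it depends continuously on the vertices. For fixed $\rho$ and $N$, we may therefore take $\delta$ so small that the determinant still has opposite signs at the endpoints of $I$. Let $s_N$ be its smallest zero in $I$. This proves (i).

For (ii), let $v_N\ne0$ be a test function with $A(\cdot,v_N)=0$ on the singular mesh. The function $\lambda\mapsto\int_\Omega e^{\lambda\cdot x}v_N$ is real analytic and not identically zero, so its zero set has measure zero. We can therefore choose one $\lambda$ such that $f=e^{\lambda\cdot x}$ satisfies $\int_\Omega fv_N\ne0$ for every $N$.

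For $s<s_N$, problem (3.1) has a unique solution. If these solutions remained bounded along a sequence $s\uparrow s_N$, a subsequence would converge to a solution on the singular mesh. Testing with $v_N$ would then give $\int_\Omega fv_N=0$, a contradiction. Hence we can choose $s<s_N$ such that $\|u_h\|_{L^2(\Omega)}\ge N$. ∎

The next result shows that the instability is local. In particular, it is not caused by the interface meeting $\partial\Omega$.

**Proposition 4.8.** *Fix $\tau$, $\rho$ and $s$ as in Proposition 4.6 with $N=\infty$. Consider any sequence of interfaces and meshes of $\Omega$ satisfying Assumption A. Suppose that each contains a similar copy of the part of the infinite configuration in the disc $\{|x|<r_h\}$, where $r_h\to\infty$. Then $\gamma_h\to0$.*

*Proof.* Finitely supported functions are dense in $X$. Indeed, truncation of the nodal values approximates any function in $X$ by bounded ones. A bounded function can then be multiplied by a logarithmic cutoff that equals $1$ for $|x|\le r$ and $0$ for $|x|\ge r^2$. The Dirichlet integral of this cutoff is $O(1/\log r)$.

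Let $U$ be the null vector from Proposition 4.6. Given $\delta>0$, choose a finitely supported $U_\delta\in X$ with $\|U-U_\delta\|\le\delta$. For large $r_h$, all elements that meet its support lie in $\{|x|<r_h/2\}$. Thus $U_\delta$ can be transferred to $V_h$.

Given $v\in V_h$, subtract its mean over the disc. Then multiply its nodal values by a cutoff that equals $1$ on $\{|x|\le r_h/2\}$, vanishes for $|x|\ge3r_h/4$, and has gradient $O(1/r_h)$. By the Poincaré inequality, the resulting function $\tilde v$ on the infinite mesh satisfies $\|\nabla\tilde v\|_{L^2}\le C\|\nabla v\|_{L^2}$. Since $A$ annihilates constants,

$$|A(U_\delta,v)|=|A(U_\delta-U,\tilde v)|\le C_\tau\rho\,\delta\,\|\nabla v\|_{L^2}.$$

Thus $\limsup\gamma_h\le C_\tau\rho\,\delta/(\|U\|-\delta)$. Letting $\delta\to0$ completes the proof. ∎

## 5 Extension to uniform Cartesian meshes

Now let $\mathcal T_h$ be the uniform mesh of squares of side $h=1/N$, each cut by the diagonal parallel to $\Gamma_0=\{x_1=x_2\}$. Assumption A holds for every interface. We keep the mesh fixed and perturb $\Gamma_0$ instead.

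**Modifications to the configuration.** Apply the similarity $x\mapsto h^{-1}(x_1+x_2,\;x_2-x_1)$ and call the new coordinates $x_1,x_2$ again. The vertices are the integer points $(i,k)$ with $i+k$ even. Every element has a horizontal hypotenuse of length $2$ and height $1$. The domain is $|x_1|+|x_2|<2N$, with $4\le N\le\infty$, and $\Gamma_0$ is the axis $x_2=0$.

Choose nonnegative smooth functions $\chi_1$ and $\chi_2$ as follows. The function $\chi_1$ is positive exactly on $(-4,3/4)$ and equals $1$ on $[-3,1/4]$. The function $\chi_2$ is positive exactly on $(1/4,4)$ and equals $1$ on $[3/4,3]$. For $s\in I=[1,48]$, let $\Gamma$ be the graph $x_2=\varphi(x_1)$, where

$$\varphi(y)=-\chi_1(y)\Big(\frac{\tau y}{2}+\frac{\tau^2}{s}\Big)+\chi_2(y)\,\tau^2(y-1),\tag{5.1}$$

and let $\Omega^-$ lie below it. Then $\|\varphi\|_{C^m}\le C_m\tau$ for every $m$. For small $\tau$, the only zeros of $\varphi$ in $(-4,4)$ are $-2\tau/s$ and $1$.

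We name the vertices

$$\begin{aligned}&O_1=(-4,0),\quad P_1=(-2,0),\quad Z=(0,0),\quad P=(2,0),\quad O_2=(4,0),\\&L_2=(-3,1),\quad L_1=(-1,1),\quad R=(1,1),\quad R_2=(3,1),\quad S_1=(-1,-1),\quad S_2=(1,-1).\end{aligned}$$

The vertex $Z$ is positive, $P_1$ and $P$ are negative, and the other vertices on the axis are neutral. There are nine interface elements.

| Kind | Elements |
|---|---|
| links | $[P_1,L_2,L_1]$, $[P_1,L_1,Z]$, $[P,Z,R]$, $[P,R,R_2]$ |
| slivers | $[O_1,P_1,L_2]$, $[P,O_2,R_2]$ |
| lower elements | $[P_1,S_1,Z]$, $[S_1,S_2,Z]$, $[S_2,P,Z]$ |

Put $\mathcal Q=\{L_2,L_1,Z,R,R_2\}$ and $\mathcal R=\{R,R_2\}$. All chords have slope $O(\tau)$, and (P1)–(P3) hold. The mesh and the domain are symmetric about the axis, so the splitting (4.1) also holds. We define $X$, $V(z,b)$, $U^*$, $U^0$ and $D$ as before.

**Modifications to the analysis.** Only Lemmas 4.1 and 4.2 require new proofs.

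**Lemma 5.1.** *The estimates (4.7)–(4.9) hold for this configuration. Moreover, $D(1)\ge4$ and $D(48)\le-4$.*

*Proof.* See Appendix B. ∎

The proofs of Lemmas 4.3–4.5 and Propositions 4.6 and 4.8 use only (P1)–(P3), the splitting (4.1), and the conclusions of Lemmas 4.1 and 4.2. They therefore apply without change.

**Theorem 5.2.** *Consider the PG-IFE method on the uniform Cartesian meshes of $\Omega$, and let $\varepsilon>0$. There is $\rho_0$ such that (i) and (ii) hold for every fixed $\rho\ge\rho_0$.*

*(i) For every $N\ge4$, there is a $C^\infty$ graph over $\Gamma_0$, with Lipschitz constant at most $\varepsilon$, for which the stiffness matrix is singular.*

*(ii) There is one graph over $\Gamma_0$, with Lipschitz constant at most $\varepsilon$ and of class $C^\infty$ except at the origin, for which $\gamma_h\to0$ along $h=4^{-k}$.*

*In addition:*

*(iii) For every $N\ge4$ and $m\ge1$, there are a $C^\infty$ graph over $\Gamma_0$ with $C^m$ norm at most $\varepsilon$, and a contrast, for which the stiffness matrix is singular.*

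*Proof.* Choose $\tau\le\tau_0$ such that $|\varphi'|\le\varepsilon$ for all $s\in I$. Proposition 4.6 gives (i). In the original variables, the $C^m$ norm of the graph is at most $C_mh^{1-m}\tau$. Choosing $\tau$ according to $h$ and $m$ therefore gives (iii).

For (ii), take $s$ from Proposition 4.6 with $N=\infty$. In the unscaled coordinates $y_1=x_1+x_2$ and $y_2=x_2-x_1$ on $\Omega$, let $\Gamma$ be the graph

$$y_2=\sum_{k\ge5}4^{-k}\varphi\big(4^k(y_1-2^{-k})\big).$$

The terms have disjoint supports, which accumulate only at $0$. So $\Gamma$ has the stated regularity.

For $h=4^{-k}$, the point $(y_1,y_2)=(2^{-k},0)$ is a vertex. Only the $k$th term is nonzero within distance $2^{-k}/4$ of it. Hence the mesh and the interface contain a copy of the infinite configuration with $r_h=2^{k-2}$. Proposition 4.8 gives $\gamma_h\to0$. ∎

**Remark 5.3.** Proposition 4.8 uses nothing outside the discs. The graph in (ii) may therefore be cut off and completed to a closed Lipschitz curve inside $\Omega$.

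## 6 Conclusions and outlook

In two dimensions, the scalar PG-IFE method is not stable for all contrasts under the hypotheses that suffice for partially penalized IFE methods. It can be singular or divergent for a straight interface on quasi-uniform meshes with acute interface elements. On uniform Cartesian meshes, it can lose inf-sup stability for a fixed, nearly flat Lipschitz interface.

Two questions remain. The first is stability for a fixed $C^2$ interface and a fixed large contrast when no element is obtuse. Theorem 5.2(iii) shows that, on Cartesian meshes, such a result cannot have a mesh-size threshold that is uniform over all contrasts and all interfaces in a $C^m$ ball. The second is the smallest contrast at which singularity can occur. We have not estimated $\rho_0$.

## Appendix A. Technical results for the straight interface

### A.1 Proof of Lemma 4.1

Write $V=V(z,b)$. From (4.4) and $z(P)=0$,

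$$V(Z_\pm)=\frac{2\tau^2b}{s+\tau^2},\qquad V(L_\pm)=z(P_\pm)+\frac{2+\tau}{\tau+\tau^2}\big(V(Z_\pm)-z(P_\pm)\big).\tag{A.1}$$

Values of $z$ at fixed vertices are bounded by $C|z|_-$. This gives the first two estimates in (4.8).

**The slivers.** On a sliver with positive vertex $Q$,

$$|\partial_t\lambda_Q|=\frac{|d(A_1)-d(A_2)|}{2|T|}\le C\tau,\qquad|T^-|\le C\tau.\tag{A.2}$$

Hence $|\partial_tV(z,0)|\le C|z|_-$ there, and the slivers contribute $O(\tau)|z|_-^2$ to the left side of (4.7). They contribute $O(\tau^2)|z|_-$ to $B^-(z,V(0,1))$.

**The lower elements.** On these elements $V(0,1)=O(\tau^2)$. Together with the previous estimate, this proves the last inequality in (4.8).

The function $V(z,0)$ vanishes at $Z_\pm$, so it is bounded by $C|z|_-$ on the lower elements. Up to an error $O(\tau)|z|_-^2$, we may therefore evaluate their contributions to (4.7), and $E^-(z,z)$, at $\tau=0$.

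On $[P,S_\pm,Z_\pm]$ we then have $\partial_tV=0$. The element $[P_\pm,S_\pm,Z_\pm]$ contributes

$$\tfrac12\big(z(P_\pm)-z(S_\pm)\big)z(P_\pm)\ge-\tfrac18z(S_\pm)^2.$$

With $G=(0,-1)$, the non-interface element $[P,G,S_\pm]$ contributes

$$\tfrac12z(G)^2+\tfrac12\big(z(S_\pm)-z(G)\big)^2\ge\tfrac14z(S_\pm)^2$$

to $E^-(z,z)$. Thus half of $E^-(z,z)$ absorbs both negative terms, and

$$B^-(z,V(z,0))\ge\big(\tfrac12-C\tau\big)|z|_-^2.$$

This proves (4.7).

**The trial function.** By (4.3), $U^*=x_2/s$ on $\mathcal Q$, so $q_T^*=1/s$ on every interface element. The values of $U^*$ and $U^0$ on $\mathcal Q$ differ by $O(\tau^2)$. The corresponding forms $E^+$ differ by $O(\tau)$ in norm and are uniformly coercive on $X^+$. This proves (4.9). ∎

### A.2 Proof of Lemma 4.2

We work at $\tau=0$. The neighbours of $R$ are $P$, $Z_\pm$, $L_\pm$ and $J$. The function $sU^0$ agrees with $x_2$ at $R$ and at all these neighbours except $J$. Also $\int\nabla x_2\cdot\nabla\phi_R=0$. Hence (2.3) gives

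$$sD(s)=\cot\alpha\,\big(6-sU^0(J)\big),$$

where $\alpha$ is the angle of $[R,L_\pm,J]$ at $L_\pm$. The edges leaving $L_+$ have vectors $(-2,s-2)$ and $(-2,4)$. Therefore

$$\cot\alpha=\frac{2(s-1)}{6-s}.$$

At $s=1$, all weights in (2.3) are nonnegative. The function $U^0$ minimizes $E^+$ for its prescribed values, which lie in $[0,2]$. Truncating nodal values to this interval does not increase $E^+$, so $0\le U^0\le2$.

As $s$ varies, both the form and the prescribed values change by $O(|s-1|)$, uniformly in $N$. Thus $sU^0(J)\le3$ on $I$ if $\eta$ is small. It follows that $D(s)$ has the sign of $s-1$ and that $|D(s)|\ge c|s-1|$. ∎

## Appendix B. Technical results for Cartesian meshes

We prove Lemma 5.1.

**The chords.** By (5.1), the chords of the two links at $P_1$, of $[P_1,S_1,Z]$ and of $[S_1,S_2,Z]$ lie on the line $x_2=-\tau x_1/2-\tau^2/s$. Up to a common factor $1+O(\tau^2)$, the signed distances from this line are

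$$d(Z)=\frac{\tau^2}{s},\qquad d(P_1)=-\tau+\frac{\tau^2}{s},\qquad d(L_i)=1+O(\tau).$$

The chords of the two links at $P$ lie on the line $x_2=\tau^2(x_1-1)$. Up to a common factor $1+O(\tau^4)$, the signed distances from this line are

$$d(Z)=\tau^2,\qquad d(P)=-\tau^2,\qquad d(R)=1,\qquad d(R_2)=1-2\tau^2.$$

The chord of $[S_2,P,Z]$ joins $(1,0)$ to $(y,-y)$, where $y=\tau^2/\big(s(1-\tau/2)\big)$. On this element, $d(Z)=(1+O(\tau))\tau^2/s$.

**Proof of (4.8).** For $V=V(z,b)$, relation (4.4) gives

$$V(Z)=\frac{2\tau^2b}{1+\tau^2},\qquad V(R_2)=\frac{1-\tau^2}{1+\tau^2}\,b,\qquad V(L_i)=z(P_1)+\frac{1+O(\tau)}{\tau}\big(V(Z)-z(P_1)\big).$$

The first two estimates in (4.8) follow. The slivers satisfy (A.2), and $V(0,1)=O(\tau^2)$ on the lower elements. This gives the third estimate.

**Proof of (4.7).** As in Appendix A.1, up to an error $O(\tau)|z|_-^2$ we may discard the slivers and evaluate the lower elements at $\tau=0$, with $(t,d)=(x_1,x_2)$ and $V(Z)=0$. Put $\Delta=z(S_1)-z(S_2)$. The three lower elements, in the order of the table, contribute

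$$\tfrac12\big(z(P_1)-z(S_1)\big)z(P_1)\ge-\tfrac18z(S_1)^2,\qquad\tfrac14\Delta^2,\qquad0.$$

The non-interface elements $[S_1,S_2,(0,-2)]$ and $[P,S_2,(3,-1)]$ contribute at least $\tfrac14\Delta^2+\tfrac12z(S_2)^2$ to $E^-(z,z)$. Consequently,

$$\tfrac12E^-(z,z)+\tfrac14\Delta^2\ge\tfrac38\Delta^2+\tfrac14z(S_2)^2\ge\tfrac3{20}z(S_1)^2\ge\tfrac18z(S_1)^2.$$

Thus $B^-(z,V(z,0))\ge(\tfrac12-C\tau)|z|_-^2$, which proves (4.7).

**Proof of (4.9).** Relation (4.3) gives

$$U^*(Z)=\tau^2,\qquad U^*(R_2)=1-2\tau^2,\qquad U^*(L_i)=s+O(\tau).$$

Hence $q_T^*=1+O(\tau)$ on the links and the sliver at $P$, and $q_T^*=s+O(\tau)$ on the other interface elements. The function $U^0$ equals $s$ at $L_1$ and $L_2$, equals $1$ on $\mathcal R$, and vanishes on the axis. The estimate for $U^*-U^0$ follows from the coercivity of $E^+$ on $X^+$.

**The sign of $D$.** After summing (2.3) over the elements, the legs have weight $1$ and the hypotenuses have weight $0$. Therefore

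$$D(s)=8-U^0(0,2)-2U^0(2,2)-U^0(4,2).$$

The truncation argument of Appendix A.2 gives $0\le U^0\le s$. In particular, $D(1)\ge4$.

The value $U^0(0,2)$ is the average of four nonnegative values, one of which is $U^0(L_1)=s$. Hence $D(s)\le8-s/4$, and $D(48)\le-4$. ∎
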